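# Consistent Greedy Search for Graphical Models with Latent and Selection Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greedy score-based search recovers the Markov equivalence class of a directed acyclic graph in the large-sample limit. Several greedy procedures have been proposed for maximal ancestral graphs, which allow for latent variables, but none has come with an unconditional guarantee. We give a greedy search that deletes one edge at a time, never backtracks, and is consistent under faithfulness for BIC or any other consistent score. It applies to all maximal anterial graphs, and hence to latent confounding, selection bias and LWF chain graphs. The search keeps a preorder on the nodes and scores a graph through the pairwise statements that the preorder assigns to its missing edges. With $n$ variables and Markov blankets of size at most $\Delta$, it evaluates $O(n^2\Delta^2 2^{\Delta})$ scores.

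## 1. Introduction

For directed acyclic graphs (DAGs), greedy equivalence search (GES) is consistent. This follows from Chickering's proof [4] of a conjecture of Meek [12]. Similar guarantees exist for greedy search over permutations [22] and over LWF chain graphs [16]. All these results assume that every relevant variable is observed.

When some variables are latent or have been used for selection, the independence structure of the remaining ones is described by a maximal ancestral graph (MAG) [18]. Zhang and Spirtes [26] raised the problem of extending GES to this setting, and greedy procedures have since been proposed in [24, 2, 6, 9]. The consistency of the procedure in [2] was stated there as a conjecture, and [9] assumes an analogue of Meek's conjecture for MAGs. The methods known to be consistent either optimize a score globally [3, 17] or rely on a phase of independence tests [23, 7, 14, 1]. To our knowledge, no greedy score-based search has been proved consistent for MAGs, even without selection.

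We provide such a search, using two ideas of Lauritzen and Sadeghi [11]. The first is separation by walks and sections, which makes sense when arrowheads point to lines. We can therefore let a line mean that no arrowhead has yet been justified, and start from an undirected graph. The second is that a maximal graph is determined by one statement per missing edge, conditioned on the anteriors of its endpoints. We take such statements as the definition of the models being scored. Each move then deletes one edge and shrinks some conditioning sets. Among the moves that improve the score, we choose one that removes the fewest nodes from the conditioning set of the deleted edge. We prove that this rule never discards a true anterior relation and that it can be implemented by local moves.

The search space is thus larger than the set of equivalence classes of MAGs. It contains the pairwise Markov model of every MAG, but an intermediate model need not belong to any graph. We neither assume nor prove an analogue of Meek's conjecture.

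Several ingredients have precedents. Pairwise statements indexed by a partial order appear in [2]. That ancestors may be added to a separator is well known (see [20] for anterial graphs), and it is used to detect non-ancestors in [7] and, for DAGs, in [21]. Ordering the moves of GES by the size of a set was proposed in [5], and Markov blankets are the starting point of [1]. The graph that we return generalizes the largest chain graph of [8]. Markov equivalence and canonical representatives for such graphs are studied in [13], and we claim no novelty for the existence of a representative.

Section 2 fixes terminology, and Section 3 treats separation and scores. Section 4 gives the criterion for Markov equivalence that certifies the output. Section 5 defines the search and proves its consistency, and Section 6 closes with a discussion.

## 2. Graph terminology

### 2.1. Graphs

Our graphs have a node set $V$ of size $n$, no loops, and at most one edge between any two nodes. Each end of an edge is a *tail* or an *arrowhead*, so an edge is a *line* $a-b$, an *arrow* $a\to b$, or an *arc* $a\leftrightarrow b$. The *skeleton* is the set of adjacent pairs. A *component* is a maximal set of nodes connected by lines.

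A walk may repeat nodes. A *section* of a walk is a maximal subwalk consisting of lines, possibly a single node. It is *inner* if it is neither the first nor the last section. An inner section is a *collider* if both edges bounding it have arrowheads at it. All other sections are *non-colliders*.

A walk is *anterior* if each edge has a tail at the node from which it is traversed. We write $\operatorname{Ant}_G(A)$ for the set of nodes with an anterior walk to $A$, including $A$ itself. A set $A$ is *anterior* if $\operatorname{Ant}_G(A)=A$, and it is then a union of components. A component $\kappa\subseteq A$ is *terminal* in $A$ if no arrow leads from $\kappa$ into $A$.

A graph is *anterial* [19] if the end at $a$ of an edge $ab$ is a tail exactly when $a\in\operatorname{Ant}_G(b)$. Undirected graphs, DAGs, LWF chain graphs and ancestral graphs are anterial, and anterial graphs are chain mixed graphs in the sense of [11].

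A *collider walk* between distinct nodes is a single edge, or a walk whose first and last sections are single nodes and whose inner sections are colliders. For an anterior set $A$, let $U_A(G)$ be the undirected graph on $A$ joining the pairs that have a collider walk inside $A$. Clearly,

$$U_A(G)\subseteq U_{A'}(G)\quad\text{for anterior sets } A\subseteq A'. \tag{1}$$

A node $p\notin\kappa$ *enters* the component $\kappa$ within $A$ if there is a collider walk inside $A$ from $p$ to a node of $\kappa$ that ends with an arrowhead. Three facts are immediate.

- **(E1)** Two nodes that enter $\kappa$ within $A$ are adjacent in $U_A(G)$, since their walks can be joined by lines of $\kappa$.
- **(E2)** If a collider walk between two nodes outside $\kappa$ meets $\kappa$, then both nodes enter $\kappa$.
- **(E3)** If $\kappa$ is terminal in $A$ and $p\notin\kappa$ is adjacent in $U_A(G)$ to a node of $\kappa$, then $p$ enters $\kappa$ within $A$.

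### 2.2. Preorders

A *preorder* $\preceq$ is a reflexive and transitive relation on $V$. Put
$${\downarrow}A=\{u: u\preceq a \text{ for some } a\in A\}.$$
For $B\subseteq V$, define the preorder $\preceq_B$ by
$$u\preceq_B w \iff u\preceq w \ \text{ and }\ (w\in B\Rightarrow u\in B).$$
If $\{x,y\}\subseteq B\subseteq{\downarrow}\{x,y\}$, then the set ${\downarrow}\{x,y\}$ computed from $\preceq_B$ is $B$.

A *state* is a pair $s=(\preceq,\Gamma)$, where $\Gamma$ is a skeleton. Its graph $H(s)$ has skeleton $\Gamma$, with a tail at $a$ on the edge $ab$ exactly when $a\preceq b$. Since $\operatorname{Ant}_{H(s)}(A)\subseteq{\downarrow}A$, this graph is anterial.

## 3. Graphical independence models

### 3.1. Separation and Markov properties

Following [11], a walk is *connecting* given $C$ if its collider sections meet $C$ and its non-collider sections avoid $C$. Two sets are *separated* by $C$ if no such walk joins them, and $\mathcal J(G)$ is the collection of all separation statements. For ancestral graphs this is $m$-separation [11, Lemma 2].

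For $a,b\in B$ we write
$$a\perp_G b\;[B]$$
to mean that $a$ and $b$ are separated by $B\setminus\{a,b\}$. A graph is *maximal* if every non-adjacent pair is separated by some set. Graphs $G$ and $H$ are *Markov equivalent* if $\mathcal J(G)=\mathcal J(H)$.

A *graphoid* is an independence model closed under symmetry, decomposition, weak union, contraction and intersection. It is *compositional* if it is also closed under composition. We use the following published results. Parts (a) and (b) are Theorems 1 and 4 of [11]. Part (c) is due to Pearl and Paz [15]; see also [10, Theorem 3.7].

**Proposition 1.**

(a) *For every graph $G$, the model $\mathcal J(G)$ is a compositional graphoid.*

(b) *Let $H$ be a maximal anterial graph and $\mathcal J$ a compositional graphoid. Then $\mathcal J(H)\subseteq\mathcal J$ if and only if $\mathcal J$ contains $\langle a,b\mid \operatorname{Ant}_H(\{a,b\})\setminus\{a,b\}\rangle$ for every pair $a,b$ that is non-adjacent in $H$.*

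(c) *If a graphoid contains $\langle a,b\mid A\setminus\{a,b\}\rangle$ for every non-adjacent pair of an undirected graph on $A$, then it contains every separation statement of that graph.*

### 3.2. Separation by anterior sets

In this subsection $G$ is anterial.

**Lemma 1.** *Let $A$ be anterior and let $a,b\in A$ be distinct. Then $a\perp_G b\;[A]$ if and only if $a$ and $b$ are non-adjacent in $U_A(G)$.*

*Proof.* If $a$ and $b$ are adjacent in $G$, both conditions fail. Suppose they are not, and put $C=A\setminus\{a,b\}$. A section contained in $\{a,b\}$ is then a single node.

Take a shortest collider walk between $a$ and $b$ inside $A$. No inner section equals $\{a\}$ or $\{b\}$, since cutting there would give a shorter collider walk. Hence every inner section meets $C$, and the walk is connecting.

Conversely, take a shortest connecting walk given $C$. Its collider sections meet $C$ and so lie in $A$. From a non-collider section, one can follow the walk along tails to a collider section or to an endpoint. The non-collider sections therefore lie in $A\setminus C=\{a,b\}$. None of them is inner, since the walk could otherwise be shortened. Thus it is a collider walk inside $A$. ∎

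**Lemma 2.** *If $a\perp_G b\;[B]$ and $B\subseteq B'\subseteq\operatorname{Ant}_G(B)$, then $a\perp_G b\;[B']$.*

*Proof.* Put $C=B\setminus\{a,b\}$, and suppose that a walk $\omega$ from $a$ to $b$ is connecting given $B'\setminus\{a,b\}$. Its non-collider sections avoid $C$.

For each collider section that avoids $C$, choose a shortest anterior path from that section to $B$, possibly of length zero. Only the last node of this path is in $B$. Say that the section has type $a$, $b$ or $C$ according to that node.

If there is a section of type $a$, take the last one and replace the preceding part of $\omega$ by the reverse of its path. If a section of type $b$ follows, take the first one and replace the subsequent part of $\omega$ by its path. These changes create only non-collider sections avoiding $C$.

At each remaining section of type $C$, insert its path followed by the reverse of that path. The section in which the insertion turns around is a collider meeting $C$. Every other new section is a non-collider avoiding $C$. The resulting walk is connecting given $C$, a contradiction. ∎

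### 3.3. Probabilistic models and scores

Let $X_V$ have distribution $P$, and suppose that $N$ independent observations are available. We call $P$ *faithful* to $G$ if its conditional independences are exactly $\mathcal J(G)$.

Within a given family of distributions, the *model* $M(s)$ of a state $s=(\preceq,\Gamma)$ consists of those satisfying
$$X_a\perp\!\!\!\perp X_b\mid X_{{\downarrow}\{a,b\}\setminus\{a,b\}}\qquad\text{for all } ab\notin\Gamma. \tag{2}$$
The state is *correct* if $P\in M(s)$.

A maximal anterial graph, together with its anterior relation, is a state, and (2) is then its pairwise Markov property. Regular Gaussian distributions induce compositional graphoids. By Proposition 1(b), the Gaussian model of this state therefore consists of all Gaussian distributions that are Markov to the graph.

A score on states is *consistent* if the following hold with probability tending to one:

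- every correct state scores higher than every incorrect state;
- of two correct states with different numbers of edges, the one with fewer edges scores higher.

Let $\ell(s)$ be the supremum of the log-likelihood over $M(s)$.

**Proposition 2.** *For centred regular Gaussian distributions, $M(s)$ is a smooth manifold of dimension $n+|\Gamma|$, and*
$$\operatorname{BIC}(s)=\ell(s)-\tfrac12(n+|\Gamma|)\log N$$
*is consistent. The same formula defines a consistent score for variables with finitely many values.*

*Proof.* For a covariance matrix $\Sigma$ and an unordered pair $\{a,b\}$, possibly with $a=b$, let $k_{ab}$ be the $ab$ entry of the inverse of $\Sigma_{AA}$, where $A={\downarrow}\{a,b\}$. Then (2) says that $k_{ab}=0$ for the missing edges.

Group the pairs according to $A$. The function $k_{ab}$ depends only on entries $\Sigma_{cd}$ with ${\downarrow}\{c,d\}\subseteq A$, so the Jacobian of $\Sigma\mapsto k$ is block triangular. Write $K=\Sigma_{AA}^{-1}$. The diagonal block for $A$ sends a symmetric matrix $D$, supported on the pairs of that group, to the corresponding entries of $-KDK$. If these entries vanish, then $\operatorname{tr}(DKDK)=0$ and so $D=0$. Hence $\Sigma\mapsto k$ is a local diffeomorphism, which proves the first claim.

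Let $\hat P$ be the unrestricted maximum likelihood estimate. The difference between the unrestricted maximum log-likelihood and $\ell(s)$ is
$$N\inf_{Q\in M(s)}\operatorname{KL}(\hat P\,\|\,Q).$$
If $s$ is correct, this is at most $N\operatorname{KL}(\hat P\,\|\,P)=O_P(1)$. If $s$ is incorrect, the closed set $M(s)$ avoids a neighbourhood of $P$. Since $\hat P\to P$, the difference then exceeds $cN$ for some $c>0$, with probability tending to one. There are finitely many states, so consistency follows. This argument applies to both families. ∎

In the Gaussian case there is also a consistent score in closed form. Let $r_{ab}$ be the sample partial correlation corresponding to (2), and put
$$\tfrac12\sum_{ab\notin\Gamma}\bigl\{N\log(1-r_{ab}^2)+\log N\bigr\}. \tag{3}$$
Indeed, $N\log(1-r_{ab}^2)$ is $O_P(1)$ when the statement holds, and tends to $-\infty$ linearly in $N$ otherwise.

## 4. Markov equivalence under addition of tails

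The search will end with the true skeleton, but possibly with more tails than the true graph. Here we show that the extra tails are harmless.

Throughout this section, $G$ and $H$ are anterial graphs with the same skeleton, satisfying:

- **(A1)** every tail of $G$ is a tail of $H$;
- **(A2)** $a\perp_G b\;[\operatorname{Ant}_H(\{a,b\})]$ for all non-adjacent $a,b$.

By (A1), sets that are anterior in $H$ are anterior in $G$, and arrowheads of $H$ are arrowheads of $G$. Lemma 1 and (A2) give:

> $(\ast)$ If a collider walk of $G$ joins $a$ and $b$ inside $\operatorname{Ant}_H(\{a,b\})$, then $a$ and $b$ are adjacent.

**Lemma 3.** *If $A$ is anterior in $H$, then $U_A(H)\subseteq U_A(G)$.*

*Proof.* Let $K$ be a component of $H$. List the components of $G$ in $K$ as $\kappa_1,\dots,\kappa_m$, so that none is anterior in $G$ to an earlier one. Call $p$ a *feeder* of $K$ if it is adjacent to $K$ and $K\not\subseteq\operatorname{Ant}_H(p)$. All edges between a feeder and $K$ have arrowheads at $K$, in both graphs.

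Put $K_j=\kappa_1\cup\dots\cup\kappa_j$. We show by downward induction that $K_j$ is connected in the skeleton and adjacent to every feeder. This is clear for $j=m$.

Suppose it holds for some $j>1$. Then some $w\in K_{j-1}$ is adjacent to $\kappa_j$. Let $p\ne w$ be a feeder or a node of $K_{j-1}$, and suppose that $p$ is adjacent to $\kappa_j$. The edges from $w$ and $p$ have arrowheads at $\kappa_j$ in $G$, and $\kappa_j\subseteq\operatorname{Ant}_H(w)$. By (E1) and $(\ast)$, the nodes $p$ and $w$ are adjacent. This proves the claim for $j-1$.

Thus every feeder is adjacent to $\kappa_1$, which we call the *core* of $K$.

Suppose that an arc of $H$ joins components $K$ and $K'$. Its endpoint in $K'$ is a feeder of $K$, and so is adjacent to a node $c$ in the core of $K$. In turn, $c$ is a feeder of $K'$, and so is adjacent to the core of $K'$. The two cores are therefore joined by an arc of $H$, which is also an arc of $G$.

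Now take a collider walk of $H$ inside $A$ that is not a single edge. Its endpoints are feeders of the components containing its first and last inner sections, and consecutive inner sections are joined by arcs. Reroute these edges to the cores, and link them by lines of $G$ within the cores. The result is a collider walk of $G$ inside $A$. ∎

For the next lemma, let $A$ be anterior in $G$, and let $\tau$ be a component of $G$ that is terminal in $A$. Call $w\in A\setminus\tau$ an *exit* if it is adjacent to $\tau$ and $\tau\subseteq\operatorname{Ant}_H(w)$.

**Lemma 4.** *If an exit exists, then any two nodes that enter $\tau$ within $A$ are adjacent in $U_{A\setminus\tau}(G)$.*

*Proof.* Let $w$ be an exit, and let $p\neq w$ enter $\tau$. Stop the walk from $p$ at its first visit to $\tau$, and let $\sigma_0=\{p\},\sigma_1,\dots,\sigma_r$ be its sections outside $\tau$. Let $i\ge1$ be the largest index with $\sigma_i\not\subseteq\operatorname{Ant}_H(w)$, or let $i=0$ if there is none. Let $q$ be the last node of $\sigma_i$.

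Follow the walk from $q$ to $\tau$, continue along lines of $\tau$, and take an edge to $w$. This is a collider walk inside $\operatorname{Ant}_H(\{q,w\})$, so $q$ and $w$ are adjacent by $(\ast)$.

If $i=0$, this edge joins $p$ and $w$. If $i\ge1$, then $q\notin\operatorname{Ant}_H(w)$, so the edge has an arrowhead at $q$ and can be appended to the walk from $p$ to $q$. In both cases we obtain a collider walk $\omega_p$ from $p$ to $w$ inside $A\setminus\tau$. This settles all pairs containing an exit.

Now choose the exit $w$ with $\operatorname{Ant}_G(w)$ maximal, and suppose that $p$ is not an exit. We claim that $\omega_p$ ends with an arrowhead at $w$.

Otherwise $w\in\operatorname{Ant}_G(q)$. The walk from $q$ to $\tau$ then lies in $\operatorname{Ant}_H(q)$, so $q$ is an exit by $(\ast)$. Hence $q\neq p$ and $i\geq 1$, so the edge is $w\to q$. This contradicts the choice of $w$.

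For two nodes $p,p'$ that are not exits, joining $\omega_p$ and $\omega_{p'}$ at $w$ therefore gives the required collider walk. ∎

**Theorem 1.** *Under (A1) and (A2), the graphs $G$ and $H$ are maximal and Markov equivalent.*

*Proof.* Fix non-adjacent $a,b$, and put $A=\operatorname{Ant}_H(\{a,b\})$ and $B=\operatorname{Ant}_G(\{a,b\})$.

By (A2) and Lemma 1, the pair is non-adjacent in $U_A(G)$. By Lemma 3, it is non-adjacent in $U_A(H)$. Hence both graphs are maximal, and Proposition 1(a,b) with (A2) gives $\mathcal J(H)\subseteq\mathcal J(G)$.

For the reverse inclusion, we show that $C=B\setminus\{a,b\}$ separates $a$ and $b$ in $U_A(G)$. We shrink $A$ to $B$ through sets $A'$ with two properties:

1. $A'$ is anterior in $G$ and contains $B$.
2. Every node of $A'$ has a path to $B$ inside $A'$ that is anterior in $H$.

Both hold for $A'=A$. If $A'\neq B$, choose a component $\tau\subseteq A'\setminus B$ of $G$ with $\operatorname{Ant}_G(\tau)$ maximal. It is terminal in $A'$, so $A'\setminus\tau$ has property 1. By property 2, $\tau$ has an exit.

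Suppose that a path as in property 2 starts outside $\tau$ and meets it. Let $u$ be the node before its first visit and $u'$ the node after its last visit. Both nodes enter $\tau$ through single edges, and $\tau\cup\{u\}\subseteq\operatorname{Ant}_H(u')$. By $(\ast)$ they are adjacent, and the edge has a tail at $u$ in $H$. Thus $A'\setminus\tau$ also has property 2.

By (E2), (E3) and Lemma 4, a path in $U_{A'}(G)$ from $a$ to $b$ that avoids $C$ yields such a path in $U_{A'\setminus\tau}(G)$. At the end of the process, such a path would be an edge $ab$ of $U_B(G)$. This is excluded by (1).

Hence $C$ separates $a$ and $b$ in $U_A(G)$, and so also in $U_A(H)$. Lemma 1 and Proposition 1(c), applied to $\mathcal J(H)$, now give $a\perp_H b\;[B]$. Thus $\mathcal J(H)$ contains the pairwise statements of $G$, and Proposition 1(b) gives $\mathcal J(G)\subseteq\mathcal J(H)$. ∎

## 5. Greedy search for anterial graphs

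### 5.1. The search

**Phase 1.** Start with the complete skeleton and the preorder in which $u\preceq w$ for all $u,w$. Visit each edge once, and delete it if this improves the score. Call the resulting undirected graph $U$.

**Phase 2.** Let $(\preceq,\Gamma)$ be the current state. For an edge $xy\in\Gamma$, taken in either order, put
$$A={\downarrow}\{x,y\},\qquad Z=\{z\in A\setminus\{y\}: z \text{ is adjacent to } x \text{ in } U\}.$$
For $S\subseteq Z$, let $T(S)$ be the set of nodes reachable from $S$ by an anterior path of the current graph that stays in $A$ and avoids $(Z\setminus S)\cup\{x,y\}$. In particular, $S\subseteq T(S)$. The corresponding *move* leads to the state
$$\bigl(\preceq_{A\setminus T(S)},\ \Gamma\setminus\{xy\}\bigr).$$
Among the moves that improve the score, make any one for which $|T(S)|$ is smallest. Repeat until no move improves the score, and return the graph of the final state.

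In graphical terms, a move deletes $xy$ and places an arrowhead at the $T(S)$ end of every edge between $T(S)$ and $A\setminus T(S)$.

**Example 1.** Suppose that the true graph is $a\to b\leftrightarrow c\leftarrow d$. Then $U$ is complete. One possible run deletes $ac$ with $T(S)=\{b\}$, then $ad$ with $T(S)=\varnothing$, and then $bd$ with $T(S)=\{c\}$. The edge $bc$ changes from a line to an arrow and then to an arc, and the output is the true graph.

**Example 2.** The priority given to small sets cannot be dropped. Consider the DAG with arrows $z\to a$, $z\to x$, $a\to c$, $x\to c$ and $y\to c$. After Phase 1, deleting $xy$ with $S=T(S)=\{z,c\}$ improves the score, since $X_x\perp\!\!\!\perp X_y\mid X_a$. But it removes $z$ from ${\downarrow}\{a,x\}$, so the false edge $ax$ can never be deleted. Our rule makes a move with $T(S)=\{c\}$ instead.

### 5.2. Consistency

From now on, $P$ is faithful to a maximal anterial graph $G$, and the score is consistent. We work on the event that all score comparisons are as in Section 3.3. Deleting an edge from a correct state then improves the score exactly when the new state is correct. By Lemma 1, Phase 1 ends with $U=U_V(G)$.

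Call a state *safe* if it is correct and every set ${\downarrow}A$ is anterior in $G$. The state reached in Phase 1 is safe. In a safe state, Lemma 1 gives:

> $(\ast\ast)$ If a collider walk of $G$ joins $a$ and $b$ inside ${\downarrow}\{a,b\}$, then $ab\in\Gamma$.

In particular, $\Gamma$ contains the skeleton of $G$, and every tail of $G$ is a tail of the current graph.

A *witness* for a safe state is a pair $(xy,T)$, with $xy\in\Gamma$ and $T\subseteq{\downarrow}\{x,y\}\setminus\{x,y\}$, such that the set $B={\downarrow}\{x,y\}\setminus T$ is anterior in $G$ and $x\perp_G y\;[B]$. Its *size* is $|T|$.

**Lemma 5.** *If $(xy,T)$ is a witness for a safe state, then $(\preceq_B,\Gamma\setminus\{xy\})$ is safe.*

*Proof.* Both $B$ and all sets ${\downarrow}A$ are anterior in $G$, so $\preceq_B$ contains the anterior relation of $G$. For a previously missing edge $ab$, the new set ${\downarrow}\{a,b\}$ is thus an anterior subset of the old one. Its statement remains true by (1) and Lemma 1. For $xy$, the new set is $B$. ∎

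Witnesses are defined in terms of the unknown graph. The next lemma shows that the smallest ones are nevertheless among our moves.

**Lemma 6.** *Let $(xy,T)$ have the smallest size among all witnesses for a safe state, over all edges. Then $T=T(S)$ for $S=T\cap Z$.*

*Proof.* Here components, collider walks and $\operatorname{Ant}$ refer to $G$. Put $A={\downarrow}\{x,y\}$ and $B=A\setminus T$. Both sets are anterior, so $T$ is a union of components. Moreover, an anterior path of $G$ between two nodes of $T$ stays in $T$. Call a component $\kappa\subseteq T$ *initial* if $\operatorname{Ant}(\kappa)\cap T=\kappa$.

*Step 1: $T\subseteq T(S)$.* Let $\kappa$ be initial. Then $B\cup\kappa$ is anterior, and $(xy,T\setminus\kappa)$ is too small to be a witness. Hence a collider walk joins $x$ and $y$ inside $B\cup\kappa$. It meets $\kappa$, because there is no such walk inside $B$. By (E2), $x$ enters $\kappa$. The node at which it enters is adjacent to $x$ in $U$, and so belongs to $S$.

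Every node of $T$ is reached from some initial component, and hence from $S$, by an anterior path of $G$ inside $T$. This path is anterior in the current graph, and it avoids $(Z\setminus S)\cup\{x,y\}\subseteq B$.

*Step 2: $T(S)\subseteq T$.* Suppose that $w\in B$, and that some $u\in T$ satisfies $uw\in\Gamma$ and $u\preceq w$. It suffices to show that $w=x$ or that $w$ is adjacent to $x$ in $U$. Then $w\in(Z\setminus S)\cup\{x,y\}$, so the paths defining $T(S)$ cannot leave $T$.

For this $w$, choose such a $u$ with $\operatorname{Ant}(u)$ minimal, and let $\kappa$ be its component. The set
$$C={\downarrow}\{w\}\cap\bigl(B\cup\operatorname{Ant}(u)\bigr)$$
is anterior and contains $u$ and $w$. Also,
$${\downarrow}\{u,w\}\setminus C={\downarrow}\{w\}\setminus C\subseteq T\setminus\{u\}.$$
This set is too small to give a witness for the edge $uw$, so $u$ and $w$ are adjacent in $U_C(G)$. No arrow leads from $\kappa$ into $B$ or into $\operatorname{Ant}(u)$, so $\kappa$ is terminal in $C$. By (E3), $w$ enters $\kappa$ within ${\downarrow}\{w\}$.

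Suppose that $\kappa$ is not initial. Then an arrow leads into $\kappa$ from some $u'\in T$, and $u'\preceq u\preceq w$. By (E1) and $(\ast\ast)$, we have $u'w\in\Gamma$. Since $\operatorname{Ant}(u')\subsetneq\operatorname{Ant}(u)$, this contradicts the choice of $u$.

Thus $\kappa$ is initial, and $x$ enters it by Step 1. By (E1), either $w=x$ or $w$ is adjacent to $x$ in $U$. ∎

**Lemma 7.** *Consider a safe state. If $\Gamma$ is larger than the skeleton of $G$, then some move improves the score. Every move that the search may select leads to a safe state.*

*Proof.* Suppose that $xy\in\Gamma$ is not an edge of $G$. By Proposition 1(b), the set $B=\operatorname{Ant}_G(\{x,y\})$ gives a witness. By Lemmas 5 and 6, a smallest witness is an improving move.

Now let the search select a move with edge $xy$ and set $T$. Put $A={\downarrow}\{x,y\}$ and $B=A\setminus T$. The new state is correct, so $x\perp_G y\;[B]$. By Lemma 2, the set
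$$T'=A\setminus\operatorname{Ant}_G(B)\subseteq T$$
gives a witness $(xy,T')$.

A smallest witness is an improving move, so the selection rule gives $|T|\le|T'|$. Hence $T=T'$, and the selected move is itself a witness. Lemma 5 completes the proof. ∎

We can now prove the main result. Let $\Delta\geq 1$ bound the degrees in $U_V(G)$, that is, the sizes of the Markov blankets of $P$.

**Theorem 2.** *Let $P$ be faithful to a maximal anterial graph $G$ with $m$ edges, and let the score be consistent. With probability tending to one, and for every way of breaking ties, the following hold.*

(i) *The search makes exactly $\binom n2-m$ deletions, each of which improves the score.*

(ii) *It returns a maximal anterial graph $H$ that is Markov equivalent to $G$.*

(iii) *The arrowheads of $H$ are exactly those shared by all maximal anterial graphs Markov equivalent to $G$.*

(iv) *It evaluates $O(n^2\Delta^22^\Delta)$ scores.*

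*Proof.* By Lemma 7, all states in Phase 2 are safe, and the search stops only when $\Gamma$ is the skeleton of $G$. This proves (i).

The final graph $H$ satisfies (A1). For non-adjacent $a,b$, the set $\operatorname{Ant}_H(\{a,b\})$ is anterior in $G$ and contained in ${\downarrow}\{a,b\}$. Correctness, Lemma 1 and (1) therefore give (A2). Theorem 1 proves (ii).

The same argument applies with $G$ replaced by any Markov equivalent maximal anterial graph. Thus $H$ has all the tails of all such graphs. Since $H$ is one of them, (iii) follows.

Phase 1 uses $O(n^2)$ evaluations. Phase 2 has at most $n\Delta/2+1$ rounds, each with at most $n\Delta2^{\Delta}$ possible moves. This proves (iv). ∎

**Corollary 1.** *Let $P$ be a regular Gaussian distribution, or a distribution with finite support, that is faithful to a MAG, with or without undirected edges. With the score of Proposition 2, the search recovers the independence model of the MAG with probability tending to one. In the Gaussian case the score (3) may be used instead, and the search then takes polynomial time whenever $\Delta=O(\log n)$.*

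*Proof.* MAGs are maximal anterial graphs, so Theorem 2 applies. Evaluating (3) and constructing a move both take polynomial time. ∎

The final state also provides a separating set for each missing edge. If the partial ancestral graph is wanted, it follows from the orientation rules of [25] with no further use of the data.

### 5.3. Alternative starting points

Phase 2 need not start from an undirected graph. It may start from any correct state, such as a DAG or MAG to which $P$ is Markov, produced by another algorithm. Such a state need not be safe, but it can be made safe.

**Proposition 3.** *On the event considered in Section 5.2, any correct state can be turned into a safe state with the same skeleton using $O(n^4)$ score comparisons. Phase 2 started there, with $U$ taken from Phase 1, returns the graph of Theorem 2.*

*Proof.* Let $\preceq^0$ be the preorder relating all pairs. A statement $a\perp_G b\;[B]$ can be decided by one comparison, between the complete state and the state with preorder $\preceq^0_B$ whose only missing edge is $ab$.

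For each missing edge $ab$, start with $B={\downarrow}\{a,b\}$, and add single nodes for as long as the statement remains true. This takes $O(n^2)$ comparisons. By Lemma 2, the final set $B_{ab}$ is anterior in $G$.

Take the intersection of the preorders $\preceq^0_{B_{ab}}$. It contains the anterior relation of $G$, and its set ${\downarrow}\{a,b\}$ is contained in $B_{ab}$. By (1) and Lemma 1, the resulting state is safe. The proofs of Theorem 2(ii) and (iii) now apply unchanged. ∎

Consequently, one may also make the highest-scoring move in each round, regardless of $|T(S)|$, provided that this repair follows every move.

## 6. Summary and conclusion

We have shown that greedy score-based search can be consistent in the presence of latent and selection variables. The same search covers DAGs, undirected graphs, LWF chain graphs and MAGs, and it need not be told which kind of graph generated the data. Its correctness rests on one invariant: the current preorder contains the true anterior relation. Lemma 2 shows that the smallest improving move preserves this invariant, Lemma 6 shows that local moves suffice, and Theorem 1 identifies the output.

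The guarantee concerns the large-sample limit for fixed $n$, under faithfulness. The conditioning sets can be large, and we have not studied finite-sample behaviour. The bound in Theorem 2(iv) is exponential in the size of the Markov blankets, which may be large even when $G$ is sparse. Finally, the intermediate models are defined by pairwise statements. We do not know whether the moves can be arranged so that each intermediate model is also the model of a graph.
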